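\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A Short Proof of the Determinantal Characterization of Canonical Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Matone and Volpato wrote generators for the ideal of a canonical curve of genus $g$, neither trigonal nor a plane quintic, as alternating sums of products of $g+1$ Brill-Noether determinants. We prove their theorem without expanding these products. The combinatorics reduces to the fact that only one simple graph has degree sequence $(g,g,3,3,2,\ldots,2)$. The same argument shows that their theta-function hypothesis asks for a certain pencil to be free of base points. Petri's theorem, which the original proof quotes, is proved here as well, by a short elementary argument.
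\end{abstract}

\section{Introduction}

A non-hyperelliptic compact Riemann surface $C$ of genus $g\ge4$, canonically embedded in $\PP^{g-1}$, lies on $(g-2)(g-3)/2$ independent quadrics. Petri \cite{Petri} constructed them from $g-2$ general points of $C$ and showed that, with two kinds of exception, they generate the ideal of the curve. The coefficients in his construction are implicit. The main theorem of Matone and Volpato \cite[Theorem 1.1]{MV} gives the quadrics by a closed formula in determinants of holomorphic abelian differentials. The purpose of this note is to give a short and self-contained proof of that theorem.

\subsection{Notation}

Let $K_C$ be the canonical class, written additively, and set $V:=H^0(K_C)^*$. Let $P=\bigoplus_nP_n:=\Sym H^0(K_C)$ be the ring of polynomials on $V$, and $\I\subset P$ the ideal of $C$. A point of $C$, with a local trivialization of $K_C$, defines a vector of $V$ by evaluation; we denote both by the same letter. If $\omega_1,\ldots,\omega_g$ is the normalized basis of $H^0(K_C)$, the Brill-Noether determinant
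$$|x_1,\ldots,x_g|:=\det\omega_a(x_b)$$
is thus defined for arbitrary vectors of $V$. For a function of $n$ vectors set
$$\Alt F:=\sum_{s\in S_n}\epsilon(s)F(x_{s_1},\ldots,x_{s_n})\ ,$$
where $\epsilon$ is the sign and $s_a:=s(a)$. For subspaces $U,W$ of a ring, $UW$ and $U^n$ denote spans of products.

\subsection{The strategy}

Petri's quadrics are proportional to certain $2g\times2g$ determinants of quadratic monomials. The problem is to identify such a determinant, up to a \emph{non-zero} factor, with an alternating sum of products of minors. In \cite[Lemmas 2.2 and 2.3]{MV} this is done by expanding and matching terms. The factor then appears as a signed sum over $S_g^2\times S_3^2\times S_2^{g-3}$, which is not evaluated there.

We argue in the other direction. The determinant is a semi-invariant of the triangular group, so it is \emph{some} linear combination of products of minors. Each product defines a graph, and only simple graphs survive antisymmetrization. There is just one simple graph with the required degrees. So the determinant is a multiple of a single alternating sum, and the factor is non-zero because the determinant is. This is Sec.~\ref{comb}.

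In Sec.~\ref{rel} we construct Petri's quadrics and prove that they generate $\I$. A reader willing to quote Petri's theorem, as is done in \cite{MV}, may omit Sec.~\ref{ideal}. In Sec.~\ref{theta} we interpret the hypothesis on the points, by a direct argument that replaces the four statements 4.6--4.9 of \cite{MV}, and conclude.

No result of \cite{MV} is used. We rely on the Riemann-Roch, Clifford and general position theorems, and on two textbook properties of representations of $GL_n$. Fay's formula for $|x_1,\ldots,x_g|$ is needed only because the hypothesis is phrased in theta functions.

\subsection{Main result}

Given $p_3,\ldots,p_g\in C$ and $3\le i<j\le g$, set
\begin{align*}
R_{ij}:=\sum_{s\in S_{2g}}&\epsilon(s)\,|x_{s_1},\ldots,x_{s_g}|\,|x_{s_g},\ldots,x_{s_{2g-1}}|\,
\prod_{k=3}^{g-1}|x_{s_k},x_{s_{g+k}},p_3,\ldots,p_g|\\
&\cdot|x_{s_1},x_{s_{g+1}},x_{s_{2g}},p_3,\ldots,\check p_i,\ldots,p_g|\\
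&\cdot|x_{s_2},x_{s_{g+2}},x_{s_{2g}},p_3,\ldots,\check p_j,\ldots,p_g|\ ,
\end{align*}
where a check marks an omitted point. As in \cite[Corollary 4.11]{MV}, $R_{ij}$ defines an element of $P_2$ when $x_1,\ldots,x_{2g-1}$ are fixed on $C$ and $x_{2g}$ varies in $V$.

\begin{theorem}[Matone-Volpato]\label{main}
Let $C$ be a canonical curve of genus $g\ge4$, and let $p_3,\ldots,p_g\in C$ be distinct points for which the quantity $K(p_3,\ldots,p_g)$ of Eq.~\eqref{K} is non-zero; this holds for general points. Then
$$R_{ij}(x_1,\ldots,x_{2g})=0\ ,\qquad 3\le i<j\le g\ ,$$
for all $x_1,\ldots,x_{2g}\in C$. These $(g-2)(g-3)/2$ relations are independent: for general $x_1,\ldots,x_{2g-1}\in C$, the quadrics $R_{ij}(x_1,\ldots,x_{2g-1},\cdot)$ are a basis of $\I_2$. They generate $\I$ provided $C$ is neither trigonal nor isomorphic to a smooth plane quintic.
\end{theorem}

The closest earlier work is \cite{MV} and its sequel \cite{MV2}, which uses the same combinatorial lemmas and studies the zeros of $K$. Our tools are classical. Lemma \ref{fft} is a form of the first fundamental theorem of invariant theory, and its proof is the usual Gauss decomposition argument (see \cite{Howe}). Drawing a product of brackets as a graph goes back to Sylvester and Clifford. Our graphs are threshold graphs, whose connection with highest weight vectors in plethysms is discussed by Klivans and Reiner \cite{KR}. The simplification lies in applying these ideas to the identities of \cite{MV}.

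In Sec.~\ref{rel}, the quadrics, the forms $t_k$ and the cubic relation \eqref{cubic} are Petri's. They and the division into two cases are taken from the standard treatments \cite{ACGH,BS,StDon,Schreyer}, of which \cite{BS} is the closest to ours. There the two cases are settled with Noether's theorem, Gr\"obner bases and the classification of surfaces of minimal degree. We use instead the degree of a field extension and a remark on points in a plane. The proofs of Green and Lazarsfeld \cite{GL} and of Polishchuk \cite{Pol} rest on the existence of a suitable pencil of degree $g-1$, which we do not need either.

\section{Two lemmas on determinants}\label{comb}

This section concerns vectors in $\CC^g$, with coordinates $X_1,\ldots,X_g$. The curve plays no role.

\subsection{Products of brackets}

A \emph{bracket of length $d\le g$} is a minor $[y_1,\ldots,y_d]:=\det(X_a(y_b))_{a,b\le d}$. Applying a lower triangular matrix $L$ to its arguments multiplies it by $\delta_d(L):=L_{11}\cdots L_{dd}$.

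\begin{lem}\label{fft}
Let $F$ be a polynomial in $n\ge g$ vectors such that
$$F(Lx_1,\ldots,Lx_n)=\delta_{d_1}(L)\cdots\delta_{d_r}(L)\,F(x_1,\ldots,x_n)$$
for all lower triangular $L\in GL_g$. Then $F$ is a linear combination of products of $r$ brackets in the $x_a$, of lengths $d_1,\ldots,d_r$.
\end{lem}

\begin{proof}
Such polynomials are homogeneous of degree $\sum d_e$, so they form a finite-dimensional space $\F$. Let $\F_0\subset\F$ be the span of the products. View $x=(x_1,\ldots,x_n)$ as a $g\times n$ matrix. Then $GL_n$ acts on $\F$ and $\F_0$ through $x\mapsto xh$. By complete reducibility $\F_0$ has an invariant complement. If this is non-zero, it contains a highest weight vector, that is, in particular, a non-zero vector fixed by all upper unitriangular $h$.

By Gaussian elimination a general $x$ equals $L\,(1_g\ 0)\,h$, with $L$ lower triangular and $h$ upper unitriangular. So a fixed vector in $\F$ is determined by its value at $(1_g\ 0)$. It is therefore a multiple of the fixed vector $\prod_e[x_1,\ldots,x_{d_e}]\in\F_0$. Hence the complement is zero.
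\end{proof}

\subsection{Determinants and graphs}

Let $w_1,\ldots,w_{2g-1}$ be the monomials
$$X_1^2,\ X_1X_2,\ \ldots,\ X_1X_g,\ X_2^2,\ X_2X_3,\ \ldots,\ X_2X_g\ ,$$
and $W$ their span. Set $\Phi(x_1,\ldots,x_{2g-1}):=\det w_a(x_b)$. For a quadratic form $Q$, let $\Phi_Q(x_1,\ldots,x_{2g})$ be the analogous determinant with $w_{2g}:=Q$. For a linear form $\ell$, let $[x,y,z]_\ell$ be the bracket of length three with $\ell$ in place of $X_3$. Finally, set
\begin{align*}
T&:=[x_1,\ldots,x_g][x_g,\ldots,x_{2g-1}]\prod_{k=1}^{g-1}[x_k,x_{g+k}]\ ,\\
T_{\ell,m}&:=[x_1,\ldots,x_g][x_g,\ldots,x_{2g-1}]\prod_{k=3}^{g-1}[x_k,x_{g+k}]\\
&\qquad\cdot[x_1,x_{g+1},x_{2g}]_\ell\,[x_2,x_{g+2},x_{2g}]_m\ .
\end{align*}

\begin{lem}\label{graph}
There are non-zero constants $c,c'$ such that
$$\Alt T=c\,\Phi\ ,\qquad \Alt T_{\ell,m}=c'\,\Phi_{\ell m}$$
for all $\ell,m\in\langle X_3,\ldots,X_g\rangle$.
\end{lem}

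\begin{proof}
Let $F$ be $\Phi$ or $\Phi_{X_3^2}$. It is alternating, quadratic in each vector, and non-zero, since distinct monomials are linearly independent. A lower triangular matrix acts triangularly on the list $w_1,\ldots,w_{2g-1},X_3^2$. Reading off the diagonal, we see that it multiplies $F$ by $\delta_g^2\delta_2^{g-1}$ or by $\delta_g^2\delta_3^2\delta_2^{g-3}$, respectively. By Lemma \ref{fft}, $F$ is a combination of products of $g+1$ brackets, of lengths
$$(g,g,2,\ldots,2)\qquad\hbox{or}\qquad(g,g,3,3,2,\ldots,2)\ .$$
By homogeneity we may keep only the products in which each vector occurs in exactly two brackets. Such a product is determined up to sign by a graph, whose vertices are the brackets and whose edges are the vectors.

Now apply $\Alt$, which multiplies $F$ by a factorial. A product with a double edge is unchanged when the two vectors are exchanged, so $\Alt$ annihilates it. If there is no double edge, each of the two vertices of degree $g$ is joined to all the other $g$ vertices. This accounts for $2g-1$ edges. In the second case one edge is left, and it must join the two vertices of degree three. Up to sign and numbering of the vectors, the product is therefore $T$ or $T_{X_3,X_3}$. So $F$ is a multiple of $\Alt T$ or of $\Alt T_{X_3,X_3}$. As $F\ne0$, this proves the first identity, and the second for $\ell=m=X_3$.

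A transformation of determinant one of the last $g-2\ge2$ coordinates takes $X_3$ to any given $\ell\ne0$. It preserves the brackets of lengths $2$ and $g$ and has determinant one on $W$. This gives the case $\ell=m$. The general case follows by polarization, because both sides are bilinear and symmetric in $\ell,m$: the even permutation $(1\ 2)(g{+}1\ \,g{+}2)$ takes $T_{\ell,m}$ to $T_{m,\ell}$.
\end{proof}

\section{Relations among holomorphic differentials}\label{rel}

We now construct Petri's basis of $\I_2$ and show that it generates $\I$. Throughout this section $i,j,k\in\{3,\ldots,g\}$.

\subsection{A basis of quadrics}

Set $D:=p_3+\cdots+p_g$. Let $\Omega\subset C^{g-2}$ be the set of tuples of distinct points for which $|K_C-D|$ is a pencil without base points. By Riemann-Roch the condition is that $h^0(D+q)=1$ for all $q\in C$, so $\Omega$ is Zariski open. The general position theorem \cite[Ch.~III, \S1]{ACGH} says that a general hyperplane meets $C$ in $2g-2$ distinct points, any $g-1$ of which are linearly independent. Any $g-2$ of them then form a point of $\Omega$, so $\Omega\ne\emptyset$.

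Suppose that $p_3,\ldots,p_g$ are linearly independent in $V$, as they are on $\Omega$. Choose \emph{adapted} coordinates $X_1,\ldots,X_g\in P_1$, meaning that $X_a(p_k)=\delta_{ak}$. Then
$$U:=\langle X_1,X_2\rangle=H^0(K_C-D)\ ,\qquad W=UP_1\ .$$
The next lemma is the base-point-free pencil trick.

\begin{lem}\label{pencil}
One has $W\cap\I=0$ if and only if $(p_3,\ldots,p_g)\in\Omega$. In that case $W$ maps isomorphically onto $H^0(2K_C-D)$, and $UW\cap\I=0$.
\end{lem}

\begin{proof}
The system $|2K_C-D|$ has degree $3g-2\ge2g$, so it has no base points and $h^0(2K_C-D)=2g-1=\dim W$. If $W\cap\I=0$, then $W=UP_1$ maps onto this space, and hence $|K_C-D|$ has no base points either.

Conversely, on $\Omega$ the divisor of common zeros of $X_1,X_2$ is exactly $D$. Suppose that $X_1F=X_2G$ on $C$, and set $H:=F/X_2=G/X_1$. If $F,G\in P_1$, then $H\in H^0(D)=\CC$, so $X_1F-X_2G=0$ in $P$. Thus $W\cap\I=0$. If $F,G\in W$, they vanish on $D$, so $H\in H^0(K_C)=P_1$. Then $F-X_2H$ and $G-X_1H$ lie in $W\cap\I=0$, and again $X_1F-X_2G=0$ in $P$.
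\end{proof}

\begin{prop}\label{basis}
Let $(p_3,\ldots,p_g)\in\Omega$. For $i\ne j$ there is a unique quadric
\begin{equation}\label{Q}
Q_{ij}=X_iX_j-\sum_ka_{ij}^kX_k-b_{ij}\in\I\ ,\qquad a_{ij}^k\in U\ ,\quad b_{ij}\in U^2\ .
\end{equation}
The $Q_{ij}$ with $i<j$ are a basis of $\I_2$.
\end{prop}

\begin{proof}
Since $X_iX_j$ vanishes on $D$, it agrees on $C$ with a unique element of $W$. The $Q_{ij}$ are visibly independent. A quadric in $\I$ has no term $X_k^2$, because it vanishes at $p_k$. Subtracting a combination of the $Q_{ij}$ thus leaves an element of $W\cap\I=0$.
\end{proof}

\subsection{The ideal of $C$}\label{ideal}

\begin{theorem}[Petri]\label{petri}
If $C$ is neither trigonal nor isomorphic to a smooth plane quintic, then $\I_2$ generates $\I$.
\end{theorem}

\begin{proof}
Write $\partial_k$ for the derivative along the vector $p_k$. The basis $Q_{ij}$ of $\I_2$ is dual to the functionals $\partial_i\partial_j$, so it depends algebraically on these vectors. For distinct $i,j,k$ we have $a_{ij}^k=-\partial_kQ_{ij}$, so the conditions $a_{ij}^k\ne0$ define Zariski open subsets of $\Omega$. Renumbering the points permutes these subsets transitively, and $\Omega$ is irreducible. Hence they have a common point or are all empty, and we can choose $(p_3,\ldots,p_g)\in\Omega$ so that one of the following cases occurs.

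\medskip
\noindent\emph{Case 1: $g\ge5$ and $a_{ij}^k\ne0$ for all distinct $i,j,k$.} We show that the map $A:=P/(\I_2)\to P/\I$ is injective. Up to a scalar, exactly one non-zero $t_k\in U$ vanishes at least twice at $p_k$. Comparing orders at $p_k$ in \eqref{Q} shows that $a_{ij}^k$ is a multiple of $t_k$.

Set $B:=\CC[X_1,X_2]$ and $N:=B+\sum_kBX_k\subset A$. By \eqref{Q}, $X_iX_j\in N$ for $i\ne j$. Hence $X_kN\subset N+BX_k^2$ and, for distinct $i,j,k$,
\begin{equation}\label{cubic}
X_iX_jX_k\equiv a_{ij}^kX_k^2\pmod N\ .
\end{equation}
The left side is symmetric, so the $B$-module $M:=N+Bt_kX_k^2$ does not depend on $k$. Taking $j\ne k$ we have $X_k\cdot t_jX_j^2\in t_jX_jN\subset M$, whence
\begin{equation}\label{stable}
X_kM\subset M+BX_k^2\ .
\end{equation}

First, $M$ injects into $P/\I$. Indeed, the fraction field of $P/\I$ has degree $\deg(K_C-D)=g$ over $\CC(X_1,X_2)$. The span of the image of $M$ over $\CC(X_1,X_2)$ contains $1$, and it is stable under each $X_k$ because $t_kX_kM\subset M$. So it is the whole field, and the images of the $g$ generators $1,X_3,\ldots,X_g,t_3X_3^2$ of $M$ are independent over $B$.

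It remains to show that any $F\in A_n$, $n\ge1$, vanishing on $C$ lies in $M$. Take the least $m\ge1$ with $F\in U^{n-m}A_m$. If $m=1$, then $F\in N$. Otherwise, since $X_iX_j\in UA_1$ for $i\ne j$, we can write
$$F=\sum_kc_kX_k^m+F'\ ,\qquad c_k\in U^{n-m}\ ,\quad F'\in U^{n-m+1}A_{m-1}\ .$$
At $p_k$ all terms other than $c_kX_k^m$ vanish to order greater than $n-m$. Hence so does $c_k$, a binary form of degree $n-m$, and $t_k$ divides $c_k$. Now \eqref{stable}, in degree four, gives $t_kX_k^3\in U^2A_2$. So $m\ge3$ would put $F$ in $U^{n-m+1}A_{m-1}$, against minimality. Thus $m=2$ and $F\in M$.

\medskip
\noindent\emph{Case 2: $a_{ij}^k=0$ for all distinct $i,j,k$ (this includes $g=4$).} We show that $C$ is one of the exceptions. From now on $j,k\ge4$. After replacing $X_k$ by $X_k-a_{3k}^3$, the coordinates are still adapted, and $Q_{3k}$ gives a relation on $C$ of the form
$$(X_3-a_k)X_k=b_k\ ,\qquad a_k\in U\ ,\quad b_k\in U^2\ .$$
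Here $b_k\ne0$, as $C$ is irreducible and lies in no hyperplane. For $j\ne k$, eliminating $X_3$ gives $(a_k-a_j)X_jX_k=b_jX_k-b_kX_j$ on $C$. Substitute for $X_jX_k$ from \eqref{Q}. Since $UW\cap\I=0$, the result is an identity in $P$, and the coefficient of $X_j$ gives
\begin{equation}\label{divide}
b_k=(a_j-a_k)\,a_{jk}^j\ .
\end{equation}
Thus $a_4,\ldots,a_g$ are distinct points of the plane $U$. Moreover, as $b_k$ has two linear factors, \emph{all these points lie on at most two lines through any one of them}.

Suppose that they are collinear, say $a_k=a_4+\lambda_kr$ with $\lambda_k\in\CC$ and $0\ne r\in U$. By \eqref{divide}, $r$ divides every $b_k$; if $g=4$, choose $r$ to be a factor of $b_4$. Let $Z$ be the polar divisor of the non-constant function $f:=(X_3-a_4)/r$. The differentials $fr$ and $fX_k=b_k/r+\lambda_kX_k$ are holomorphic, so $r,X_4,\ldots,X_g$ vanish on $Z$. Hence $h^0(K_C-Z)\ge g-2\ge2$, and $h^0(Z)\ge\deg Z-1$ by Riemann-Roch. On a non-hyperelliptic curve, Clifford's theorem gives $2h^0(Z)-2<\deg Z$ whenever $h^0(Z),h^0(K_C-Z)\ge2$. So $\deg Z\le3$, and $C$ is trigonal.

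Otherwise three of the points form a triangle, and each of the points lies on a side through every vertex. A point that is not a vertex lies on at most one side, which misses the opposite vertex. So there is no fourth point, and $g=6$. The forms $y_k:=X_3-a_k$, $k=4,5,6$, are a basis of $\langle X_1,X_2,X_3\rangle$. For $\{j,k,l\}=\{4,5,6\}$, Eq.~\eqref{divide} shows that on $C$ the differential $X_k=b_k/y_k$ is a constant multiple of
$$\frac{(y_k-y_j)(y_k-y_l)}{y_k}=y_k-y_j-y_l+\frac{y_jy_l}{y_k}\ .$$
Therefore the six differentials $y_4y_5y_6/(y_jy_k)$, $j\le k$, are a basis of $H^0(K_C)$. This says that the canonical embedding is the map $(y_4^{-1}:y_5^{-1}:y_6^{-1})\colon C\to\PP^2$ followed by the Veronese embedding. So $C$ embeds in $\PP^2$, with degree $(2g-2)/2=5$.
\end{proof}

\section{Theta functions and the determinantal relations}\label{theta}

The first identity of Lemma \ref{graph} explains the hypothesis of Theorem \ref{main}, and the second gives its conclusion. For linearly independent $p_3,\ldots,p_g$, take adapted coordinates and rescale $X_1$ so that $|x_1,\ldots,x_g|=[x_1,\ldots,x_g]$. Then
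\begin{equation}\label{dict}
\begin{aligned}
|x,y,p_3,\ldots,p_g|&=[x,y]\ ,\\
|x,y,z,p_3,\ldots,\check p_i,\ldots,p_g|&=(-1)^{i-1}[x,y,z]_{X_i}\ .
\end{aligned}
\end{equation}

\subsection{The condition $K\ne0$}

Fix a marking of $C$ and lift all points to the universal cover. Let $E$ be the prime form, which is antisymmetric and vanishes only over the diagonal of $C\times C$. Let $\sigma$ be the nowhere vanishing Klein-Fay differential. For a divisor $Z$ of degree $n(g-1)$, let $\theta_\Delta(Z)$ be the value of Riemann's theta function at $Z-n\Delta$, where $\Delta$ is the Riemann class. Fay's formula (\cite[Corollary 2.17]{Fay}, \cite[Corollary 1.4]{Fay2}) states that
\begin{equation}\label{fay}
|y_1,\ldots,y_g|=\kappa\,S(y_1,\ldots,y_g)\prod_a\sigma(y_a)\prod_{a<b}E(y_a,y_b)\ ,
\end{equation}
where $\kappa$ is a non-zero constant and, independently of $y$,
$$S(y_1,\ldots,y_g):=\frac{\theta_\Delta(y_1+\cdots+y_g-y)}{\sigma(y)\prod_aE(y,y_a)}\ .$$
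The quantity $K$ of \cite{MV} is
\begin{equation}\label{K}
K(p_3,\ldots,p_g):=\frac{\sum_{s\in S_{2g-1}}G(x_{s_1},\ldots,x_{s_{2g-1}})}
{\theta_\Delta(D+x_1+\cdots+x_{2g-1})\prod_{a=1}^{2g-1}\sigma(x_a)\prod_{i=3}^g\sigma(p_i)}\ ,
\end{equation}
where
$$G:=\frac{S(x_1,\ldots,x_g)\,S(x_g,\ldots,x_{2g-1})}{\prod_{i=3}^gE(x_g,p_i)}
\prod_{k=1}^{g-1}\frac{S(x_k,x_{g+k},p_3,\ldots,p_g)}{\prod_{l=1,\,l\ne k}^{g-1}E(x_k,x_{g+l})}\ .$$
By Jacobi inversion the denominator in \eqref{K} is non-zero for general $x_a$. It is shown in \cite{MV} that $K$ does not depend on the $x_a$. We do not need this, and take $K\ne0$ to mean only that \eqref{K} does not vanish identically in the $x_a$.

\begin{prop}\label{meaning}
For distinct points $p_3,\ldots,p_g$, one has $K(p_3,\ldots,p_g)\ne0$ if and only if $(p_3,\ldots,p_g)\in\Omega$.
\end{prop}

\begin{proof}
Apply \eqref{fay} to each factor of
$$\tilde T:=|x_1,\ldots,x_g|\,|x_g,\ldots,x_{2g-1}|\prod_{k=1}^{g-1}|x_k,x_{g+k},p_3,\ldots,p_g|\ .$$
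Each prime form $E(x_a,x_b)$, $a<b$, and each $E(x_a,p_i)$ occurs once, except for those in the denominator of $G$, which do not occur. So $\tilde T=\Pi\,G$, where
$$\Pi:=\gamma\prod_{a<b}E(x_a,x_b)\prod_{a,i}E(x_a,p_i)\prod_a\sigma(x_a)^2$$
and $\gamma\ne0$ does not depend on the $x_a$. As $\Pi$ is alternating, $\Alt\tilde T$ is $\Pi$ times the numerator of \eqref{K}. Thus $K\ne0$ if and only if $\Alt\tilde T$ is not identically zero on $C^{2g-1}$.

If the $p_i$ are linearly dependent, then $\tilde T=0$ and both conditions fail. Otherwise $\Alt\tilde T=\Alt T=c\,\Phi$, by \eqref{dict} and Lemma \ref{graph}. The determinant $\Phi$ is not identically zero on $C^{2g-1}$ exactly when the $w_a$ are linearly independent on $C$, that is, when $W\cap\I=0$. Now use Lemma \ref{pencil}.
\end{proof}

\subsection{Proof of the main theorem}

By Proposition \ref{meaning}, the hypothesis says that $(p_3,\ldots,p_g)$ lies in the dense open set $\Omega$. Since $X_iX_j-Q_{ij}\in W$, Eq.~\eqref{dict} and Lemma \ref{graph} give
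$$(-1)^{i+j}R_{ij}=\Alt T_{X_i,X_j}=c'\,\Phi_{X_iX_j}=c'\,\Phi_{Q_{ij}}\ .$$
If $x_1,\ldots,x_{2g-1}\in C$, the last row of the determinant $\Phi_{Q_{ij}}$ is $(0,\ldots,0,Q_{ij}(x_{2g}))$. Hence, for all $x_{2g}\in V$,
$$R_{ij}(x_1,\ldots,x_{2g})=(-1)^{i+j}c'\,\Phi(x_1,\ldots,x_{2g-1})\,Q_{ij}(x_{2g})\ .$$
In particular $R_{ij}$ vanishes on $C^{2g}$. We have $c'\ne0$, and $\Phi\ne0$ at a general point of $C^{2g-1}$ because $W\cap\I=0$. At every point where $\Phi\ne0$, the quadrics $R_{ij}(x_1,\ldots,x_{2g-1},\cdot)$ are non-zero multiples of the $Q_{ij}$. They are a basis of $\I_2$ by Proposition \ref{basis}, and by Theorem \ref{petri} they generate $\I$ outside the two exceptional cases. \hfill$\square$

\end{document}
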